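# Independence of $l$ for the monodromy filtration needs no alterations

Claude

*Autonomous unpublished manuscript*

## §1 Monodromy filtration and approximation by a global field

This section sets up the monodromy filtration and shows that the cohomology of a variety over a local field of characteristic $p$ already occurs over a global field. That is the first step in a short proof of Terasoma's theorem [T, Theorem 3.3], which is Theorem 3.2 below. The second step, in §2, is a closed formula for the local trace of Frobenius. Beyond the formalism of étale cohomology, the only inputs are Grothendieck's monodromy theorem and the Weil conjectures for smooth projective varieties. Remark 3.4 compares the argument with earlier proofs.

Let $K=\mathbb F_q((t))$ be a local field of characteristic $p$, and put $R=\mathbb F_q[[t]]$. Let $\bar K$ be a separable closure, $G_K$ its Galois group and $I$ the inertia subgroup. The Weil group $\mathcal W_K$ consists of the $w\in G_K$ that act on the residue field as an integral power of the geometric Frobenius. The exponent is written $\deg w$, and elements of degree $1$ are called Frobenius elements. The letters $l,l'$ denote primes other than $p$. Fix a smooth projective variety $X$ over $K$ and an integer $i$, and put
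$$V_l=H^i(X_{\bar K},\mathbb Q_l).$$

By Grothendieck's monodromy theorem [ST, Appendix], there is a unique nilpotent endomorphism $N$ of $V_l$ such that all $\sigma$ in some open subgroup of $I$ act as
$$\exp(t_l(\sigma)N).\tag{1.1}$$
Here $t_l:I\to\mathbb Z_l(1)\simeq\mathbb Z_l$ is the tame character. Uniqueness gives
$$Nw=q^{\deg w}\,wN\qquad(w\in\mathcal W_K).\tag{1.2}$$
We call $V_l$ *unipotent* if (1.1) describes the action of all of $I$.

A Jordan basis for $N$ is a union of chains $v,Nv,\dots,N^kv$ with $N^{k+1}v=0$. Give $N^jv$ the index $k-2j$, and let $W_m$ be the span of the basis vectors of index at most $m$. This is the monodromy filtration. It does not depend on the basis and is unchanged when $N$ is rescaled [D3, 1.6.1], so $\mathcal W_K$ preserves it. Put $\mathrm{Gr}_m=W_m/W_{m-1}$, and for $k\ge0$ define the primitive part
$$P_k=\ker\,(N^{k+1}:\mathrm{Gr}_k\to \mathrm{Gr}_{-k-2}).$$
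The Jordan basis shows that $N$ is injective on $\mathrm{Gr}_{k+2}$ and that
$$\mathrm{Gr}_k=P_k\oplus N\,\mathrm{Gr}_{k+2}.\tag{1.3}$$

Terasoma passes to a global field by means of de Jong's alterations [T, Lemma 1.1]. We use instead the fact that a disc has no cyclic étale cover of degree $l$. The resulting local constancy of $l$-adic representations is due to Kisin [Ki]. The case we need has a direct proof.

For $n\ge0$ and $z=(z_1,\dots,z_d)$, define subrings of $K[[z]]$ by
$$B_n=R[[z/t^n]][1/t],\qquad \mathcal O=\bigcup_n B_n .$$
Thus $\mathcal O$ is the ring of convergent power series.

**Lemma 1.1.**

1. *The ring $\mathcal O$ is henselian local, with residue field $K$.*
2. *A lisse $\mathbb Z_l$-sheaf $\mathcal L$ on $\operatorname{Spec}B_{n_0}$ becomes, over $B_n$ for all large $n$, the pullback of a sheaf on $\operatorname{Spec}K$.*

*Proof.* (1) This is the classical implicit function theorem. If $h\in\mathcal O$ and $h(0)=0$, then for large $n$ the series $h$ lies in the ideal $\mathfrak a_n=(z/t^n)$ of the $\mathfrak a_n$-adically complete ring $R[[z/t^n]]$. Hence $1+h$ is a unit, and $\mathcal O$ is local.

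To lift simple roots, it suffices to treat a polynomial $\Phi(Z)=c_0+Z+\sum_{j\ge2}c_jZ^j$ over $\mathcal O$ with $c_0(0)=0$. Replacing $\Phi$ by $t^{-e}\Phi(t^eZ)$ with $e$ large, we may assume that all $c_j(0)$ lie in $R$. For large $n$, all $c_j$ then lie in $R[[z/t^n]]$ and $c_0\in\mathfrak a_n$. Hensel's lemma gives a root in $\mathfrak a_n$.

(2) By (1), $\mathcal L/l\mathcal L$ becomes constant over $\mathcal O\otimes_K\bar K$. It is therefore constant over $\bar B=B_n\otimes_K\bar K$ for all large $n$.

Let $K'/K$ be finite, with ring of integers $R'$. Then $B_n\otimes_KK'=R'[[z/t^n]][1/t]$ is a unique factorization domain. Each of its units is an element of $K'^\times$ times a series in $R'[[z/t^n]]$ with constant term $1$, and such a series is an $l$-th power by Hensel's lemma. So $\bar B$ is a domain, its Picard group is trivial, and all its units are $l$-th powers. The Kummer sequence gives $\operatorname{Hom}(\pi_1(\bar B),\mathbb Z/l)=0$.

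Now $\pi_1(\bar B)$ acts on the stalk of $\mathcal L$ through a pro-$l$ group, because it acts trivially modulo $l$. A nontrivial pro-$l$ group has a quotient of order $l$, so this action is trivial. Hence $\pi_1(B_n)$ acts through $\pi_1(B_n)/\pi_1(\bar B)=G_K$. ∎

**Lemma 1.2.** *Given $l$ and $l'$, there are a finite extension $E$ of $\mathbb F_q(t)$ contained in $K$ and a smooth projective variety $Y$ over $E$ such that*
$$H^i(Y_{\bar K},\mathbb Q_\lambda)\simeq V_\lambda\qquad(\lambda=l,l')$$
*as representations of $G_K$.*

*Proof.* Descend $X$ to a smooth projective morphism $f:\mathcal X\to\operatorname{Spec}A$, where $A\subset K$ is a finitely generated $\mathbb F_q(t)$-algebra. By smooth and proper base change, the sheaves $R^if_*\mathbb Z_\lambda$ are lisse and commute with base change.

Since $t$ is not a $p$-th power in $K$, the field $K$ is linearly disjoint from $\mathbb F_q(t^{1/p})$ over $\mathbb F_q(t)$. It is therefore separable over $\mathbb F_q(t)$. So the fraction field of $A$ has a separating transcendence basis $u_1,\dots,u_d$. Enlarging $A$ inside its fraction field, we may assume that $A$ is étale over $\mathbb F_q(t)[u_1,\dots,u_d]$.

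Consider the $\mathbb F_q(t)$-algebra map $\mathbb F_q(t)[u]\to\mathcal O$ given by $u_j\mapsto u_j+z_j$, where on the right $u_j$ is a constant in $K$. As $\mathcal O$ is henselian, this map extends to a map $\varphi:A\to\mathcal O$ whose value at $z=0$ is the inclusion $A\subset K$. For large $n$, the image of $\varphi$ lies in $B_n$, and by Lemma 1.1 the two sheaves $\varphi^*R^if_*\mathbb Z_\lambda$ on $\operatorname{Spec}B_n$ come from $\operatorname{Spec}K$. All $K$-points of $\operatorname{Spec}B_n$ then give isomorphic representations of $G_K$. The point $z=0$ gives $V_\lambda$.

Choose $b_j\in\mathbb F_q(t)$ with $b_j-u_j\in t^{n+1}R$. Evaluating at the point $z=b-u$ gives a map $\psi:A\to K$ with $\psi(u_j)=b_j$. It factors through $A/(u_1-b_1,\dots,u_d-b_d)$, which is étale, hence finite, over $\mathbb F_q(t)$. So $E=\psi(A)$ is a finite field extension of $\mathbb F_q(t)$. Take $Y=\mathcal X\otimes_{A,\psi}E$. ∎

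## §2 Independence of $l$ over a global field

Let $E\subset K$ be a finite extension of $\mathbb F_q(t)$, and let $C$ be the smooth projective curve with function field $E$. Since $E$ is dense in $K$, the field $K$ is the completion of $E$ at a point $s\in C(\mathbb F_q)$. In particular $C$ is geometrically connected. Throughout this section, $X=Y_K$ for a smooth projective variety $Y$ over $E$.

In this situation the independence of the local traces is a theorem of Deligne [D1, Théorème 9.8], whose proof suppresses the other bad places by twisting with ramified characters. We shall instead arrange that every rational point of the curve is a copy of $s$, and apply the trace formula once. The idea of combining duality with an Artin–Schreier construction to single out a point is adapted from Gabber's work on independence of $l$ (see [Fu], [Z]). The factor $1-q$ that appears below is used in the same way by Lu and Zheng [LZ, §2], who follow Deligne.

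**Lemma 2.1.** *After replacing $E$ by a finite extension contained in $K$, we may assume that for every $x\in C(\mathbb F_q)$ there is an isomorphism of local fields $E_x\simeq K$ carrying $Y_{E_x}$ to $Y_K$.*

*Proof.* Choose $g\in E$ with $g(s)=0$ and $g(x)=1$ at every other rational point $x$. By Hensel's lemma, the equation $y^q-y=g$ has a solution $y\in K$. Its solutions are the $y+c$ with $c\in\mathbb F_q$, so $E'=E(y)\subset K$ is Galois over $E$.

Let $x'$ be a rational point of the curve with function field $E'$, and let $x\in C(\mathbb F_q)$ be its image. Then $y$ is regular at $x'$, and $g(x)=y(x')^q-y(x')=0$. Hence $x=s$. The rational points of the new curve are therefore all conjugate under $\operatorname{Gal}(E'/E)$, and this group also acts on $Y_{E'}$. ∎

We make this assumption from now on, and put $r=\#C(\mathbb F_q)\geq 1$. Choose a dense open subset $j:U\hookrightarrow C$ that contains no rational point, satisfies $U\cup\{s\}\ne C$, and over which $Y$ extends to a smooth projective morphism $f$. Put $\mathcal F_l=R^if_*\mathbb Q_l$. This sheaf is lisse, and its restriction to $\operatorname{Spec}K$ is $V_l$.

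For a lisse sheaf $\mathcal G$ on $U$, write $\mathcal G_K$ for its restriction to $\operatorname{Spec}K$. Write $H^a(\mathcal G)$ and $H^a_c(\mathcal G)$ for its cohomology on $U\otimes\bar{\mathbb F}_q$. The letter $F$ denotes a Frobenius element of $G_K$, and also the geometric Frobenius acting on cohomology. We use the following standard facts ([D2, §§1–2]; [SGA, Rapport, Dualité]).

**(a) Weil conjectures** [D2, Théorème 1.6]. For each closed point $x$ of $U$, the polynomial $\det(1-TF_x\mid\mathcal F_{l,\bar x})$ lies in $\mathbb Z[T]$ and is independent of $l$. Its reciprocal roots have complex absolute value $q^{i\deg x/2}$.

**(b) Trace formula.** For a constructible sheaf on $C$, the sum of the Frobenius traces at the rational points equals the alternating sum of the traces of $F$ on the cohomology of $C\otimes\bar{\mathbb F}_q$. For $\mathcal G$ lisse on the affine curve $U$,
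$$L(\mathcal G,T):=\prod_{x\in|U|}\det(1-T^{\deg x}F_x\mid\mathcal G_{\bar x})^{-1}=\frac{\det(1-TF\mid H^1_c(\mathcal G))}{\det(1-TF\mid H^2_c(\mathcal G))}.\tag{2.1}$$

**(c) Poincaré duality.** The space $H^a(\mathcal G)$ is dual to $H^{2-a}_c(\mathcal G^\vee)(1)$. In particular, $H^2_c(\mathcal G)$ is the space of coinvariants of $\mathcal G(-1)$ under the geometric fundamental group.

**(d) Local cohomology.** The stalk of $R^aj_*\mathcal G$ at $s$ is $H^a(I,\mathcal G_K)$. This is $(\mathcal G_K)^I$ for $a=0$, it is $(\mathcal G_K)_I(-1)$ for $a=1$, and it vanishes for $a\ge2$.

**Proposition 2.2.** *If $V_l$ is unipotent, then*
$$\operatorname{tr}(F\mid V_l)=\frac{q}{r(q-1)}\Big(\sum\text{zeros of }L(\mathcal F_l^\vee,T)-\sum\text{poles of }L(\mathcal F_l^\vee,T)\Big),$$
*where the zeros and poles in $\bar{\mathbb Q}_l$ are counted with multiplicity. The right side is a rational number independent of $l$.*

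*Proof.* By unipotence, the invariants and coinvariants of $I$ are $\ker N$ and $\operatorname{coker}N$. So (1.2) gives an $F$-equivariant exact sequence
$$0\to H^0(I,V_l)\to V_l\xrightarrow{\,N\,}V_l(-1)\to H^1(I,V_l)\to0 .$$
By (d), the alternating sum of the Frobenius traces on the stalks of the $R^aj_*\mathcal F_l$ at $s$ is therefore $(1-q)\operatorname{tr}(F\mid V_l)$. By Lemma 2.1, it has the same value at each of the $r$ rational points. Apply (b) to the sheaves $R^aj_*\mathcal F_l$, then the Leray spectral sequence, and then (c):
$$r(1-q)\operatorname{tr}(F\mid V_l)=\sum_a(-1)^a\operatorname{tr}\big(F\mid H^a(\mathcal F_l)\big)=q\sum_a(-1)^a\operatorname{tr}\big(F^{-1}\mid H^a_c(\mathcal F_l^\vee)\big).$$
By (2.1), the last sum is the sum of the poles of $L(\mathcal F_l^\vee,T)$ minus the sum of its zeros. This proves the formula.

By (a), the Euler product $L(\mathcal F_l^\vee,T)$ is a series in $\mathbb Q[[T]]$ independent of $l$. It is a rational function over $\mathbb Q_l$. It is therefore one over $\mathbb Q$, since having a denominator and numerator of given degrees is a linear condition. So the sums of its zeros and of its poles are rational and independent of $l$. ∎

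The next proposition and its proof are Deligne's [D3, 1.8.1, 1.8.4]. The argument is elementary, and we give it in full.

**Proposition 2.3.** *If $V_l$ is unipotent, then every eigenvalue of $F$ on $\mathrm{Gr}_m$ has absolute value $q^{(i+m)/2}$ under every embedding $\bar{\mathbb Q}_l\to\mathbb C$.*

*Proof.* Fix an embedding. Say that a lisse sheaf $\mathcal G$ on $U$ has weight $e$ if, for all closed points $x$, the eigenvalues of $F_x$ have absolute value $q^{e\deg x/2}$. We first show that for such a sheaf
$$|\gamma|\le q^{e/2+1}\quad\text{for every eigenvalue $\gamma$ of $F$ on }(\mathcal G_K)^I.\tag{2.2}$$

On the affine curve $U\cup\{s\}$, the sheaf $j_*\mathcal G$ has no nonzero section with compact support. Its quotient by $j_!\mathcal G$ is $(\mathcal G_K)^I$, placed at $s$. The long exact sequence therefore gives an equivariant injection
$$(\mathcal G_K)^I\hookrightarrow H^1_c(\mathcal G).\tag{2.3}$$
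Since $U$ has $O(q^n)$ closed points of degree $n$, the product in (2.1) converges absolutely for $|T|<q^{-e/2-1}$, and has no zero in this disc. By (c), the eigenvalues of $F$ on $H^2_c(\mathcal G)$ have absolute value $q^{e/2+1}$. So the denominator in (2.1) has no zero in the disc, and hence neither has the numerator. This proves (2.2).

Extend scalars to $\bar{\mathbb Q}_l$. By (1.2), $N$ maps the generalized $\gamma$-eigenspace of $F$ into the generalized $\gamma/q$-eigenspace. We may therefore choose a Jordan basis for $N$ consisting of generalized eigenvectors of $F$. Let $v,\dots,N^kv$ be one of its chains, and let $\gamma$ be the eigenvalue of $v$. The nonzero vector
$$\xi=\sum_{a=0}^k(-1)^a\,N^av\otimes N^{k-a}v$$
is killed by $N\otimes1+1\otimes N$, so it is fixed by $I$. It is a generalized eigenvector with eigenvalue $\gamma^2q^{-k}$. Apply (2.2) to the sheaf $\mathcal F_l^{\otimes2n}$, of weight $2ni$, and the vector $\xi^{\otimes n}$. This gives $|\gamma^2q^{-k}|^n\le q^{ni+1}$ for all $n$, and hence $|\gamma|^2\le q^{i+k}$.

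In the dual basis of $V_l^\vee$, the vector dual to $N^kv$ starts a chain of the same length and has eigenvalue $q^k/\gamma$. The same argument for $\mathcal F_l^\vee$, which has weight $-i$, gives $|q^k/\gamma|^2\le q^{-i+k}$. Therefore $|\gamma|^2=q^{i+k}$. The basis vector $N^av$, of index $m=k-2a$, thus has an eigenvalue of absolute value $q^{(i+m)/2}$. ∎

## §3 Proof of Terasoma's theorem

We return to an arbitrary smooth projective variety $X$ over $K$.

**Proposition 3.1.** *Let $w\in\mathcal W_K$ have degree $n>0$.*

1. *The trace of $w$ on $V_l$ is a rational number independent of $l$.*
2. *Every eigenvalue of $w$ on $\mathrm{Gr}_m$ has absolute value $q^{n(i+m)/2}$ under every embedding $\bar{\mathbb Q}_l\to\mathbb C$.*

*Proof.* Fix two primes $l$ and $l'$. Choose an open subgroup $J$ of $I$, normal in $G_K$, on which (1.1) holds for both primes. Let $\Gamma$ be the closure of $w^{\mathbb Z}$. The composite $\hat{\mathbb Z}\twoheadrightarrow\Gamma\to G_K/I=\hat{\mathbb Z}$ is multiplication by $n$, which is injective with open image. So $J\Gamma$ is an open subgroup of $G_K$, and it meets $I$ in $J$. Its fixed field has residue field $\mathbb F_{q^n}$ and inertia group $J$, and has $w$ as a Frobenius element.

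Replacing $K$ by this field only rescales $N$. We may thus assume that $n=1$ and that $V_l$ and $V_{l'}$ are unipotent. By Lemma 1.2, we may also assume that we are in the situation of §2. The two assertions are then Propositions 2.2 and 2.3. ∎

Since $N$ lowers the filtration, (1.1) shows that $I$ acts on each $\mathrm{Gr}_m$ through a finite quotient. As in [T], let $\alpha_k$ be the representation of $I$ on $P_k$, and let $\beta$ be the character by which $I$ acts by conjugation on $N$. Let $I^0$ be the set of elements of $I$ that act unipotently on $V_l$; this is the group called $\tilde M^0$ in [T].

**Theorem 3.2.** *Let $X$ be a smooth projective variety over a local field $K$ of characteristic $p$. For all $i,k\ge0$ and every $w\in\mathcal W_K$, the polynomial*
$$\det\big(1-Tw\mid P_k(H^i(X_{\bar K},\mathbb Q_l))\big)$$
*has rational coefficients and is independent of $l\ne p$. In particular:*

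1. *The representations $\alpha_k$ and $\beta$, the group $I^0$ and the dimension of $P_k$ are independent of $l$.*
2. *If $K'/K$ is a finite extension whose inertia group lies in $I^0$, then the characteristic polynomial on $P_k$ of the Frobenius of the residue field of $K'$ is independent of $l$.*

*Proof.* The deduction from Proposition 3.1 is formal, as in [LZ, §2].

Suppose first that $n=\deg w>0$. Proposition 3.1(1), applied to the positive powers of $w$, shows that $Q(T)=\det(1-Tw\mid V_l)$ lies in $\mathbb Q[T]$ and is independent of $l$. Factor $Q$ over $\mathbb Q$ into irreducible polynomials with constant term $1$. By Proposition 3.1(2), the polynomial $Q_m(T)=\det(1-Tw\mid\mathrm{Gr}_m)$ is the product of those factors whose reciprocal roots have absolute value $q^{n(i+m)/2}$. So $Q_m$ also lies in $\mathbb Q[T]$ and is independent of $l$. By (1.2) and (1.3), the same holds for
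$$\det(1-Tw\mid P_k)=Q_k(T)\big/Q_{k+2}(q^{-n}T).$$

Now fix a Frobenius element $F$. It is invertible on $P_k$, and its characteristic polynomial is rational and independent of $l$. The Cayley–Hamilton theorem therefore gives a relation $1=\sum_{a\ge1}c_aF^a$ on $P_k$, with finitely many rational coefficients $c_a$ independent of $l$. Hence, for every $w\in\mathcal W_K$,
$$\operatorname{tr}(w\mid P_k)=\sum_{a\ge1}c_a\operatorname{tr}(wF^a\mid P_k).$$
Descending induction on $\deg w$ shows that all these traces are rational and independent of $l$. Applying this to the powers of $w$ proves the main assertion.

For (1), take $w\in I$. The representation $\alpha_k$ has finite image and a rational character independent of $l$, so its isomorphism class over $\bar{\mathbb Q}$ and its dimension are independent of $l$. By (1.2), $I$ commutes with $N$, so $\beta$ is trivial for every $l$. An element of $I$ is unipotent on $V_l$ exactly when it acts trivially on every $\mathrm{Gr}_m$. These spaces are spanned by the $N^aP_k$, so $I^0=\bigcap_k\ker\alpha_k$, which is independent of $l$.

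For (2), take for $w$ a Frobenius element of $K'$. ∎

**Remark 3.3.**

1. Proposition 3.1(2) is the weight-monodromy theorem over $K$ ([T, Lemma 1.2], [It]). It has been proved here along the way.
2. Projectivity was needed only for fact (a) of §2. That fact holds for smooth proper varieties by [D3, 3.3.9], so Theorem 3.2 does too.
3. For $\deg w\ge0$, the polynomials of Theorem 3.2 lie in $\mathbb Z[T]$; compare [LZ, Theorem 1.4(2)]. In degree $0$ the eigenvalues are roots of unity. In positive degree, reduce to §2 as in Proposition 3.1. There $L(\mathcal F_l,T)\in\mathbb Z[[T]]$, and the eigenvalues of $F$ on $H^2_c(\mathcal F_l)$ are algebraic integers by (a) and (c). By (2.1) and (2.3), so are those on $\ker N$. Every eigenvalue on $V_l$ is one of the latter times $q^a$ for some $a\ge0$.

**Remark 3.4.** The earlier proofs rest on considerably more.

- Terasoma [T] uses equivariant alterations, the purity theorem [D3, 3.2.3], Kummer twists, and a further twist by every finite representation of inertia.
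- Chiarellotto and Lazda [CL], who also treat $l=p$, use semistable models, alterations and [D1, Théorème 9.8].
- Lu and Zheng [LZ] deduce the theorem from a general result on compatible systems, proved with equivariant alterations, Gabber's theorem on direct images and absolute purity. They quote the weight-monodromy theorem, for which Ito's proof [It] uses Néron desingularization and Zariski–Nagata purity.

None of these results is used in the proof of Theorem 3.2 above. The reduction to a curve is done by Hensel's lemma and Kummer theory on a disc. On the curve, the single formula of Proposition 2.2 replaces the twisting arguments.

## References

[CL] B. Chiarellotto, C. Lazda, *Around $\ell$-independence*, Compositio Math. 154 (2018); with corrigendum, arXiv:1608.03796.

[D1] P. Deligne, *Les constantes des équations fonctionnelles des fonctions $L$*, in Modular Functions of One Variable II, Lecture Notes in Math. 349 (1973), 501–597.

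[D2] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974), 273–307.

[D3] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980), 137–252.

[Fu] K. Fujiwara, *Independence of $\ell$ for intersection cohomology (after Gabber)*, Adv. Stud. Pure Math. 36 (2002), 145–151.

[It] T. Ito, *Weight-monodromy conjecture over equal characteristic local fields*, Amer. J. Math. 127 (2005); arXiv:math/0308141.

[Ki] M. Kisin, *Local constancy in $p$-adic families of Galois representations*, Math. Z. 230 (1999), 569–593.

[LZ] Q. Lu, W. Zheng, *Compatible systems and ramification*, Compositio Math. 155 (2019); arXiv:1801.03221.

[SGA] P. Deligne et al., *Cohomologie étale (SGA 4½)*, Lecture Notes in Math. 569 (1977).

[ST] J.-P. Serre, J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968), 492–517.

[T] T. Terasoma, *Monodromy weight filtration is independent of $l$*, arXiv:math/9802051.

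[Z] W. Zheng, *Théorème de Gabber d'indépendance de $l$*, arXiv:1608.06191.
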